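\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\s}{\circledast}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}

\title{Deciding Synchronised Weighted Expressions\\ without Chop Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding Synchronised Weighted Expressions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Weighted expressions assign integers to finite words by combining unambiguous
weighted automata through Presburger-definable functions and iterated sums.
Filiot, Mazzocchi and Raskin proved that emptiness, universality and comparison
are decidable when the iterated sums are synchronised. Their proof translates
expressions into a dedicated model, weighted chop automata. We prove the same
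theorem by a single short induction on expressions, with no intermediate model.
The idea is to compute the values that a tuple of expressions takes jointly with
an arbitrary nondeterministic automaton with vector weights.
\end{abstract}

\section{Introduction}

\paragraph{Weighted expressions}
A quantitative language gives each word of its domain a value, here an integer.
One would like to decide whether some word reaches a threshold, whether all words
do, and whether one quantitative language dominates another. For
$(\max,+)$-automata the last two questions are undecidable~\cite{Krob}. Building
on the mean-payoff expressions of Chatterjee et al.~\cite{CDEHR} and the regular
combinators of Alur et al.~\cite{AFR}, Filiot, Mazzocchi and Raskin~\cite{FMR}
considered expressions made of unambiguous weighted automata, Presburger-definable
functions, and an iterated sum, which cuts a word into factors and adds up their
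values. They showed that all three questions are undecidable for these expressions
in general, and decidable for \emph{synchronised} ones, in which iterated sums at
the same depth use the same set of factors.

\paragraph{The proof by chop automata}
The decidability proof of~\cite{FMR} introduces weighted chop automata, a
recursive model with its own notion of synchronisation. It establishes closure
properties of this model, extends the model to vector values in order to take
products, and shows that ranges are semi-linear. It then translates synchronised
expressions into synchronised chop automata. The delicate part of the translation
is an expression such as $\phi(A,B^\s)$, where $A$ reads the whole word and $B$
reads its factors. There $A$ has to be taken apart and rebuilt as a chop automaton
that is unambiguous and synchronised with the one for $B^\s$. We know of no other
proof.\footnote{Our description refers to the arXiv text of~\cite{FMR}. We have
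not checked it against the journal version~\cite{FMRj}.}

\paragraph{A direct induction}
The decision problems only concern sets of values, so no machine equivalent to
the expression is needed. We compute, for a synchronised tuple of expressions
\emph{and an arbitrary automaton $T$ with vector weights}, the set of values that
they take together on a common word. The parameter $T$ records everything that
has been peeled off the expressions so far. An atom is moved into $T$ by a
product. A Presburger function is removed, and applied afterwards to the set of
values. When only iterated sums are left, they all cut the word at the same
places, and we recurse once for each pair of states of $T$. Since $T$ may be
ambiguous and the output is just a semi-linear set, no unambiguity or
synchronisation of machines has to be maintained. Atoms and iterated sums never
have to be treated together, so the delicate case does not arise.

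\paragraph{Related techniques}
Three ingredients of our argument are already present in~\cite{FMR}: reasoning on
tuples of expressions, splitting an automaton according to its states at factor
boundaries, and adding semi-linear sets along paths. Strengthening a decidability
claim to semi-linearity relative to every finite automaton is a device used by
Lohrey and Steinberg~\cite{LS} for rational subsets of graph groups. Nested
alternations of Presburger operations and Kleene stars are studied by Haase and
Zetzsche~\cite{HZ}. Our contribution is the choice of an induction hypothesis
(Lemma~\ref{lem:main}) for which these ideas apply directly to expressions. We use
no result of these papers, only the classical facts recalled in
Section~\ref{sec:prelim}.

\section{Quantitative Languages and Automata}\label{sec:prelim}

\paragraph{Decision problems}
Fix a finite alphabet $\Sigma$. A \emph{quantitative language} is a partial
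function $f$ from $\Sigma^*$ to $\Z$, with domain $\dom(f)$. Given $\nu\in\Z$ and
${\succsim}\in\{>,\geq\}$, we consider the following problems.
\begin{itemize}
\item \emph{Emptiness}: is $f(u)\succsim\nu$ for some $u\in\dom(f)$?
\item \emph{Universality}: is $f(u)\succsim\nu$ for every $u\in\dom(f)$?
\item \emph{Inclusion}: is $\dom(f_2)\subseteq\dom(f_1)$, with
      $f_1(u)\succsim f_2(u)$ for every $u\in\dom(f_2)$?
\item \emph{Equivalence}: does $\geq$-inclusion hold in both directions?
\end{itemize}
The last two are the \emph{comparison} problems.

\paragraph{Automata with vector weights}
For $d\geq 0$, a \emph{$\Z^d$-automaton} is a tuple $T=(Q,I,F,\Delta)$ with a
finite set of states $Q$, initial and final states $I,F\subseteq Q$, and a finite
set of transitions $\Delta\subseteq Q\times\Sigma\times\Z^d\times Q$. The weight
of a run is the sum of the vectors on its transitions, and is $0$ for an empty
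run. We put
\[
\sem{T}=\{(u,x)\mid T\text{ has an accepting run on }u\text{ of weight }x\}.
\]
The usual product of $T$ with a $\Z^{d'}$-automaton $T'$ is a
$\Z^{d+d'}$-automaton such that
\[
\sem{T\times T'}=\{(u,x,x')\mid (u,x)\in\sem{T},\ (u,x')\in\sem{T'}\}.
\]
A $\Z^0$-automaton is an ordinary finite automaton. If $T'$ is such an automaton
and accepts $L$, we write $T|_L$ for $T\times T'$, the restriction of $T$ to $L$.

An \emph{unambiguous weighted automaton} is a $\Z^1$-automaton $A$ with at most
one accepting run on each word. In this case $\sem{A}$ is the graph of a
quantitative language, which is the $(\max,+)$ semantics of $A$.

\paragraph{Semi-linear sets}
A subset of $\Z^k$ is \emph{semi-linear} if it is a finite union of sets of the
form $b+\N c_1+\dots+\N c_r$ with $b,c_1,\dots,c_r\in\Z^k$. A
\emph{$\Z^k$-graph} is a finite directed multigraph with edges labelled in $\Z^k$
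and with initial and final vertices. It \emph{defines} the set of weights (sums
of labels) of its paths from an initial to a final vertex.

\begin{proposition}[\cite{Parikh,GS,ES}]\label{prop:classical}
For $S\subseteq\Z^k$ the following are equivalent, and each representation can be
computed from the others:
\begin{enumerate}
\item $S$ is semi-linear;
\item $S$ is defined by an existential Presburger formula, that is, an
      existential formula over $(\Z,0,1,+,>)$;
\item $S$ is defined by a $\Z^k$-graph.
\end{enumerate}
\end{proposition}

The equivalence of 1 and 2 is the theorem of Ginsburg and Spanier, transferred
from $\N$ to $\Z$ by writing integers as differences. Parikh's theorem for the
regular language of paths, followed by a linear map, gives $3\Rightarrow 1$. For
$1\Rightarrow 3$, the set $b+\N c_1+\dots+\N c_r$ is defined by an edge labelled
$b$ leading to a vertex with loops labelled $c_1,\dots,c_r$. We also use the
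decidability of Presburger arithmetic (see~\cite{GS}).

\section{Synchronised Expressions}\label{sec:expr}

The definitions of this section are those of~\cite{FMR}. A \emph{Presburger
combinator} of arity $m\geq 1$ is a total function $\phi:\Z^m\to\Z$, given by an
existential Presburger formula for its graph. For
$D\subseteq\Sigma^*\setminus\{\epsilon\}$, a \emph{$D$-factorisation} of a word
$u$ is a sequence $(u_1,\dots,u_\ell)$ of words of $D$ with $\ell\geq 0$ and
$u=u_1\cdots u_\ell$. Let $D^\#$ be the set of words that have exactly one
$D$-factorisation. It always contains $\epsilon$.

\begin{definition}
The \emph{iterated-sum expressions}, or \emph{i-expressions}, are given by
\[
E\ ::=\ A\ \mid\ \phi(E_1,\dots,E_m)\ \mid\ E^\s ,
\]
where $A$ is an unambiguous weighted automaton and $\phi$ a Presburger combinator
of arity $m$.
\end{definition}

An i-expression $E$ denotes a quantitative language, which we also write $E$.
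\begin{itemize}
\item An atom $A$ denotes the function with graph $\sem{A}$.
\item The expression $\phi(E_1,\dots,E_m)$ has domain $\bigcap_i\dom(E_i)$ and
      maps a word $u$ to $\phi(E_1(u),\dots,E_m(u))$.
\item The expression $G^\s$ has domain $D^\#$, where
      $D=\dom(G)\setminus\{\epsilon\}$. It maps a word with $D$-factorisation
      $(u_1,\dots,u_\ell)$ to $G(u_1)+\dots+G(u_\ell)$.
\end{itemize}

The next fact is also noted in~\cite{FMR}. We prove it by counting runs.

\begin{proposition}\label{prop:reg}
From an i-expression $E$ one can compute a finite automaton for $\dom(E)$.
\end{proposition}

\begin{proof}
By induction on $E$, it is enough to pass from a regular language $D$ not
containing $\epsilon$ to $D^\#$. Take a deterministic automaton for $D$ whose
initial state $\iota$ has no incoming transition. For each transition $(p,a,q)$
with $q$ final, add the transition $(p,a,\iota)$. Cutting runs at their visits to
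$\iota$ gives a bijection between the runs from $\iota$ to $\iota$ on $u$ and the
$D$-factorisations of $u$. Let $c_u(q)\in\{0,1,2\}$ be the number of runs from
$\iota$ to $q$ on $u$, capped at $2$. Then $c_{ua}(q)=\min(2,\sum_p c_u(p))$,
where $p$ ranges over the $a$-predecessors of $q$. So a deterministic finite
automaton can maintain $c_u$ and accept when $c_u(\iota)=1$.\qed
\end{proof}

The \emph{star depth} of a node in the syntax tree of an expression is the number
of its proper ancestors labelled $\s$.

\begin{definition}
A tuple $(E_1,\dots,E_n)$ of i-expressions is \emph{synchronised} if
$\dom(G)=\dom(H)$ whenever $G^\s$ and $H^\s$ occur at the same star depth, in the
same component or in different ones. An i-expression $E$ is synchronised if the
tuple $(E)$ is.
\end{definition}

We can now state the theorem, which is proved in the next section.

\begin{theorem}[Filiot, Mazzocchi and Raskin~\cite{FMR}]\label{thm:main}
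Given a synchronised i-expression, one can decide emptiness and universality.
Given a synchronised pair $(E_1,E_2)$ of i-expressions, one can decide inclusion
and equivalence.
\end{theorem}

\section{Decidability by Induction on Expressions}\label{sec:dec}

Let $\E=(E_1,\dots,E_n)$ be a tuple of i-expressions, with $n\geq 0$. We write
$\E(u)$ for $(E_1(u),\dots,E_n(u))$, which is defined on
$\dom(\E)=\bigcap_i\dom(E_i)$. The \emph{joint range} of a $\Z^d$-automaton $T$
and of $\E$ is
\[
R(T,\E)=\{(x,\E(u))\mid (u,x)\in\sem{T},\ u\in\dom(\E)\}\ \subseteq\ \Z^{d+n}.
\]

\begin{lemma}\label{lem:main}
For every $\Z^d$-automaton $T$ and every synchronised tuple $\E$, the set
$R(T,\E)$ is semi-linear and can be computed from $T$ and $\E$.
\end{lemma}

\begin{proof}
We use induction on the total number of nodes of $\E$, for all $d$ and $T$ at
once. If $\E$ is empty, then $R(T,\E)$ is defined by the $\Z^d$-graph obtained
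from $T$ by erasing the letters. Otherwise, up to permuting coordinates, one of
three cases applies. In each of them we pass to a tuple with fewer nodes. That
tuple is again synchronised, because the star depths of the remaining nodes are
unchanged in Cases 1 and 2, and all decrease by one in Case 3.

\smallskip\noindent
\underline{Case 1}: $E_1$ is an atom $A$. Then
$R(T,\E)=R(T\times A,(E_2,\dots,E_n))$.

\smallskip\noindent
\underline{Case 2}: $E_1=\phi(G_1,\dots,G_m)$. By induction we compute an
existential Presburger formula $\psi$ for
$R(T,(G_1,\dots,G_m,E_2,\dots,E_n))$. Then $R(T,\E)$ is the set of
$(x,y,z)\in\Z^d\times\Z\times\Z^{n-1}$ satisfying
\[
\exists y_1\dots\exists y_m\ \bigl(\psi(x,y_1,\dots,y_m,z)\ \wedge\
y=\phi(y_1,\dots,y_m)\bigr).
\]

\noindent
\underline{Case 3}: $E_i=G_i^\s$ for every $i$. Put $\G=(G_1,\dots,G_n)$. By
synchronisation, the language $D=\dom(G_i)\setminus\{\epsilon\}$ does not depend
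on $i$, and so $\dom(\E)=D^\#$. Both $D$ and $D^\#$ are effectively regular by
Proposition~\ref{prop:reg}. Replacing $T$ by $T|_{D^\#}$ does not change
$R(T,\E)$, so we may assume that $T=(Q,I,F,\Delta)$ accepts only words of $D^\#$.
For all $p,q\in Q$ we compute, by induction, the set
\begin{align*}
S_{p,q}&=R\bigl((Q,\{p\},\{q\},\Delta)|_D\,,\ \G\bigr)\\
&=\{(x,\G(v))\mid v\in D,\ T\text{ has a run from $p$ to $q$ on $v$ of weight }x\}.
\end{align*}
We claim that, with the convention that an empty sum is $\{0\}$,
\begin{equation}\label{eq:paths}
R(T,\E)=\bigcup_{\substack{\ell\geq 0,\ q_0,\dots,q_\ell\in Q\\
q_0\in I,\ q_\ell\in F}}
\bigl(S_{q_0,q_1}+\dots+S_{q_{\ell-1},q_\ell}\bigr).
\end{equation}

For $\subseteq$, take an accepting run on $u$ of weight $x$, and cut it along the
$D$-factorisation $(u_1,\dots,u_\ell)$ of $u$. Say the $j$th piece goes from
$q_{j-1}$ to $q_j$ and has weight $x_j$. Then $(x_j,\G(u_j))\in S_{q_{j-1},q_j}$,
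and these vectors add up to $(x,\E(u))$.

For $\supseteq$, take vectors $(x_j,\G(u_j))\in S_{q_{j-1},q_j}$ for
$1\leq j\leq\ell$, each witnessed by a run on a word $u_j\in D$. These runs
concatenate to an accepting run on $u=u_1\cdots u_\ell$ of weight $\sum_j x_j$.
As $T$ accepts $u$, we have $u\in D^\#$, and $(u_1,\dots,u_\ell)$ is its unique
$D$-factorisation. Hence $\E(u)=\sum_j\G(u_j)$, and the sum of the vectors
belongs to $R(T,\E)$.

It remains to build a $\Z^{d+n}$-graph for the right-hand side
of~\eqref{eq:paths}. Start from the vertex set $Q$, with initial vertices $I$ and
final vertices $F$. For each pair $(p,q)$, add a fresh copy of a graph defining
$S_{p,q}$, with edges of weight $0$ from $p$ to the initial vertices of that copy
and from its final vertices to $q$. Cutting a path from $I$ to $F$ at its visits
to $Q$ shows that this graph defines the required union.
Proposition~\ref{prop:classical} concludes.\qed
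\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $T_0$ be a $\Z^0$-automaton accepting $\Sigma^*$. For a synchronised $E$,
Lemma~\ref{lem:main} yields a Presburger formula for the set $R(T_0,(E))$ of
values of $E$. Emptiness and universality ask whether some, respectively every,
$y$ in this set satisfies $y\succsim\nu$. For a synchronised pair $(E_1,E_2)$,
inclusion holds iff $\dom(E_2)\subseteq\dom(E_1)$ and every
$(y_1,y_2)\in R(T_0,(E_1,E_2))$ satisfies $y_1\succsim y_2$. The condition on
domains is decidable by Proposition~\ref{prop:reg}, and all the other conditions
are Presburger sentences. Equivalence amounts to two inclusions.\qed
\end{proof}

\begin{example}
Over $\Sigma=\{a,b,\$\}$, let $A_a$ and $A_b$ have domain $\{a,b\}^*\$$ and count
the letters $a$ and $b$ respectively. Let $B$ be total and count the letters other
than $\$$. Consider $E=B-G^\s$ with $G=\max(A_a,A_b)$. Cases 2 and 1 reduce the
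range of $E$ to $R(B,(G^\s))$. In Case 3, a single factor contributes a vector of
\[
\{(i+j,\max(i,j))\mid i,j\in\N\}=\N(1,1)+\N(2,1).
\]
This set contains $0$ and is closed under addition, so it is all of
$R(B,(G^\s))$. Subtracting the second coordinate from the first shows that the
range of $E$ is $\N$.
\end{example}

\section{Discussion}\label{sec:conclu}

Synchronisation is used at one place, to obtain a common set of factors $D$ in
Case 3. We do not assume that $D$ is a code. It is the restriction of $T$ to
$D^\#$ that keeps words with several factorisations out of~\eqref{eq:paths}.

Lemma~\ref{lem:main} gives somewhat more than Theorem~\ref{thm:main}. For any
synchronised tuple, one can decide whether a given Presburger relation between
its values and the weights of a nondeterministic automaton holds on some
accepting run of that automaton over their common domain, or on all such runs.

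Like the proof in~\cite{FMR}, ours comes with no complexity bound for expressions
with iterated sum. The other results of~\cite{FMR} are separate statements that
we have not reproved: \textsc{PSpace}-completeness without iterated sum,
undecidability without synchronisation, and the properties of chop automata as a
model in their own right.

\end{document}
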